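\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\title[Double cone and archipelago groups]{A short proof that the double cone and archipelago groups are isomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Red}{\operatorname{Red}}
\newcommand{\GS}{\mathbb{G}\mathbb{S}}
\newcommand{\HA}{\mathbb{H}\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\quo}{/\!\!/}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{abstract}
We give a short proof of Corson's theorem, conjectured by Cannon and Conner, that the Griffiths double cone and the harmonic archipelago have isomorphic fundamental groups. The argument also shows that one obtains this same group from the earring group by killing any proper subgroup which contains the letters and is closed under taking subwords.
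\end{abstract}

\maketitle

\section{Introduction}

The harmonic archipelago $\HA$ of Bogley and Sieradski \cite{BS} is a disk carrying a sequence of hills of equal height, whose bases shrink to a point of the boundary. The double cone $\GS$ of Griffiths \cite{G} consists of two cones over the infinite earring, joined at the wild points of their bases. Both fundamental groups are uncountable quotients of the earring group. To obtain $\pi_1(\HA)$ one kills the individual circles of the earring. To obtain $\pi_1(\GS)$ one divides the circles into two infinite families and kills every loop which stays within one family.

The two groups have isomorphic abelianizations \cite{KR, EF}. Cannon and Conner conjectured that the groups themselves are isomorphic, and Corson proved it \cite{Cor}. Our purpose is to give a much shorter proof.

\begin{bigtheorem}[Corson]\label{main}
The groups $\pi_1(\GS)$ and $\pi_1(\HA)$ are isomorphic.
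\end{bigtheorem}

It turns out to matter very little which loops are killed. Regard the earring group as the group $\Red$ of reduced infinite words (see Section \ref{words}). One further paragraph of argument gives the following.

\begin{bigtheorem}\label{general}
Let $N$ be a proper subgroup of $\Red$ which contains every letter and is closed under taking subwords. Then $\Red/\langle\langle N\rangle\rangle \simeq \pi_1(\HA)$.
\end{bigtheorem}

For example, $N$ may consist of the scattered words, those whose domain includes no copy of $\Q$. Dividing the circles into $k$ families, with $2 \leq k < \omega$, one recovers the result of \cite{Cor2} that the $k$-fold cone has the same fundamental group as the double cone. Corson has also treated $\kappa$-fold cones for infinite $\kappa \leq 2^{\aleph_0}$ \cite{Cor2}, and archipelagos of nontrivial involution-free groups of size at most $2^{\aleph_0}$ \cite{Cor3}. We neither use nor reprove those results. As explained in \cite{Cor}, they combine with Theorem \ref{main} to place all these groups in one isomorphism class.

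The outline of our proof comes from \cite{Cor} and its predecessors \cite{Cor2, Cor3}. From them we take the back-and-forth of length continuum, the reduction to concatenations of type $\omega$ and $\Q$, and the idea of building a new word from representatives with large subscripts, flanked by powers of a letter whose exponents are chosen by a cardinality argument. Subgroups closed under subwords appear earlier in Eda's work on scattered words \cite{E2}.

The difference lies in what the induction carries. In \cite{Cor} words are paired by order isomorphisms between ``close'' subsets of their pure decompositions, and a coherence condition on all pairs of intervals is checked after each kind of extension. We carry only an isomorphism of groups. This suffices because the effect of adjoining one new word is determined by the images of its blocks and by the pattern in which the blocks repeat (Lemma \ref{extend}). Pure decompositions, close order isomorphisms and coherence are then unnecessary. A single formula supplies the matching word for both order types and in both directions, and a change of basis in a free group shows that this word is reduced, in place of an infinite modification of cancellation schemes. The inner transfinite induction of \cite{Cor} also disappears.

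Section \ref{words} recalls the only facts about the earring and the two spaces that we quote, namely the normal form for words and the descriptions of the two groups. Section \ref{strategy} sets up the back-and-forth. Sections \ref{extending} and \ref{matching} contain the two main lemmas, and Section \ref{conclusion} proves the theorems.

\section{Infinite words and the two groups}\label{words}

\subsection{Reduced words}

The \emph{letters} are the symbols $a_n^{\pm 1}$ and $b_n^{\pm 1}$, where $n \in \omega$ is called the \emph{subscript}. A \emph{word} $W$ is a finite-to-one function from a countable totally ordered set $\overline{W}$ of \emph{positions} to the set of letters. We identify two words, and write $W \equiv V$, when an order isomorphism of their domains matches their letters. Juxtaposition and $\prod$ denote concatenation, $E$ is the empty word, and $W^{-1}$ is obtained by reversing the order and inverting each letter. An \emph{interval} is any convex subset. An interval $I \subseteq \overline{W}$ \emph{spells} the \emph{subword} $W \res I$, which is a \emph{prefix} if $I$ is initial.

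Let $F_m$ be the free group on $a_0, b_0, \ldots, a_m, b_m$, and let $p_m(W) \in F_m$ be obtained from $W$ by deleting all letters of subscript greater than $m$. Words $W$ and $V$ are \emph{equivalent} if $p_m(W) = p_m(V)$ for all $m$. A word is \emph{trivial} if it is equivalent to $E$, and \emph{reduced} if it has no nonempty trivial subword. We use the classical normal form \cite[Theorem 1.4, Corollary 1.7]{E}; see also \cite[Theorem 3.9]{CC} and \cite[Section 2]{BZ}.

\begin{lemma}\label{normalform}
Every word is equivalent to exactly one reduced word. If $V$ and $V'$ are reduced, one can write $V \equiv AC$ and $V' \equiv C^{-1}B$ with $AB$ reduced.
\end{lemma}

The reduced words thus form a group $\Red$, in which the product of $V$ and $V'$ is $AB$. This is the earring group. It has cardinality $\cont = 2^{\aleph_0}$, and it is torsion-free because it embeds in the direct product of the $F_m$.

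\begin{lemma}\label{counting}
If each letter occurs equally often in two initial intervals of a word, then the intervals are equal. The same holds for terminal intervals.
\end{lemma}

\begin{proof}
One interval includes the other, and each letter occurs finitely often.
\end{proof}

\subsection{The archipelago and double cone groups}

A reduced word is \emph{pure} if it uses only letters $a_n^{\pm 1}$ or only letters $b_n^{\pm 1}$. Let $P_0$ consist of $E$ and the letters, and let $P_1$ be the set of all pure words. Van Kampen's theorem gives the following descriptions. The first is \cite[Theorem 5, Proposition 13]{CHM}, with the circles listed as $a_0, b_0, a_1, b_1, \ldots$, and the second is \cite[Theorem 3.4]{BZ}.

\begin{lemma}\label{presentations}
$\pi_1(\HA) \simeq \Red/\langle\langle P_0\rangle\rangle$ and $\pi_1(\GS) \simeq \Red/\langle\langle P_1\rangle\rangle$.
\end{lemma}

\subsection{Fine subgroups}

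Call a subset of $\Red$ \emph{fine} if it contains all letters and is closed under inverses and subwords. Both $P_0$ and $P_1$ are fine. The next lemma is a familiar way of defining homomorphisms on reduced words (compare the proof of \cite[Lemma 15]{CHM}).

\begin{lemma}\label{glue}
Let $S \subseteq \Red$ be fine.
\begin{enumerate}
\item The subgroup $\langle S\rangle$ consists of the reduced words which are finite concatenations of elements of $S$. In particular it is fine.
\item Let $f$ be a function from $S$ to a group such that $f(V^{-1}) = f(V)^{-1}$ for $V \in S$, and $f(AB) = f(A)f(B)$ whenever the concatenation $AB$ lies in $S$. Then $f$ extends to a homomorphism on $\langle S\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of words described in (1) lies between $S$ and $\langle S \rangle$. It is closed under inverses and subwords, and hence under products by Lemma \ref{normalform}. This proves (1).

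For (2), put $f(V_1 \cdots V_k) = f(V_1) \cdots f(V_k)$ for each reduced concatenation of elements $V_i \in S$. This is well defined because two such decompositions of a word have a common refinement. The two identities now hold throughout $\langle S\rangle$. In the notation of Lemma \ref{normalform} they give $f(V)f(V') = f(A)f(C)f(C)^{-1}f(B) = f(AB)$.
\end{proof}

For a fine subgroup $H$ and $W \in \Red$, let $H[W]$ be the fine subgroup generated by $H$ and the subwords of $W$. A subgroup is \emph{small over} a fine set $P$ if it is generated by $P$ together with all subwords of fewer than $\cont$ reduced words. Such a subgroup is fine.

\section{A framework for the back-and-forth}\label{strategy}

If a subgroup $H \leq \Red$ includes a set $P$, write $H \quo P$ for the quotient of $H$ by the normal closure of $P$ \emph{in $H$}. The image of $V \in H$ in this quotient is written $[V]$.

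\begin{definition}
A \emph{partial isomorphism} is a triple $(H, K, \phi)$, where $H \supseteq P_0$ and $K \supseteq P_1$ are fine subgroups and $\phi: H \quo P_0 \to K \quo P_1$ is an isomorphism. A partial isomorphism $(H', K', \phi')$ \emph{extends} it if $H \leq H'$, $K \leq K'$, and $\phi[V] = [V']$ implies $\phi'[V] = [V']$ for all $V \in H$ and $V' \in K$.
\end{definition}

We will not need to know whether the natural map $H \quo P_0 \to H' \quo P_0$ is injective.

\begin{lemma}\label{chains}
A nonempty chain of partial isomorphisms $(H_\alpha, K_\alpha, \phi_\alpha)$ has a common extension of the form $(\bigcup H_\alpha, \bigcup K_\alpha, \phi)$.
\end{lemma}

\begin{proof}
An element of the normal closure of $P_0$ in $\bigcup H_\alpha$ is a finite product of conjugates, so it lies in the normal closure of $P_0$ in some $H_\alpha$. Hence $(\bigcup H_\alpha) \quo P_0$ is the direct limit of the groups $H_\alpha \quo P_0$. The same holds on the other side, and we let $\phi$ be the direct limit of the $\phi_\alpha$.
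\end{proof}

At successor stages we adjoin only words of the following kind.

\begin{definition}
Let $H$ be a fine subgroup. A reduced word $W$ is \emph{basic over $H$} if it has a decomposition $W \equiv \prod_{q \in L} W_q$ into \emph{blocks}, with $L = \omega$ or $L = \Q$, such that
\begin{enumerate}[(i)]
\item each $W_q$ is a nonempty element of $H$;
\item for every infinite interval $J \subseteq L$, the word $W_J \equiv \prod_{q \in J} W_q$ is not in $H$.
\end{enumerate}
\end{definition}

We regard a basic word as equipped with such a decomposition, and use the notation $W_J$ for finite intervals too. An interval of $\overline{W}$ includes every block that it meets, except perhaps a first and a last. Therefore $H[W]$ is generated by $H$ and the words $W_J$, and
\begin{equation}\label{finite}
\text{an interval of $\overline{W}$ spells a word in $H$} \iff \text{it meets finitely many blocks.}
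\end{equation}
When $L = \Q$, this happens exactly when the interval lies within one block.

\begin{lemma}\label{exists}
If $H \neq \Red$ is a fine subgroup, then some word is basic over $H$.
\end{lemma}

\begin{proof}
Assume that there is no basic word with $L = \omega$. We first show that a nonempty reduced word $V$ lies in $H$ provided $V \res [i, j] \in H$ for all positions $i \leq j$. By splitting $V$ at a position and inverting the left part, we may assume that $V$ has a first position $i_0$. If it also has a last position we are done. Otherwise choose a cofinal sequence $i_0 < i_1 < \cdots$. The blocks $V \res [i_n, i_{n+1})$ lie in $H$. Since $V$ is not basic with these blocks, the concatenation of all those from some point on lies in $H$. Hence $V \in H$.

Now take $V \in \Red \setminus H$, and put positions $i \leq j$ in the same class when $V \res [i, j] \in H$. As $H$ is a fine subgroup, this partitions $\overline{V}$ into intervals. Each class spells an element of $H$ by the first paragraph, while no interval meeting two classes does. So there are at least two classes, and no two are adjacent. Discard the first and last classes, where these exist. The rest form a countable dense order without endpoints, that is, a copy of $\Q$. They are the blocks of a basic word.
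\end{proof}

\section{Extending a homomorphism over a basic word}\label{extending}

Say that $\prod_{q \in L} W_q$ and $\prod_{q \in L} U_q$ have the \emph{same pattern} if
$$W_q \equiv W_r^{\ep} \iff U_q \equiv U_r^{\ep} \qquad \text{for all } q, r \in L \text{ and } \ep = \pm 1.$$

\begin{lemma}\label{extend}
Let $W$ be basic over $H$ and $U$ be basic over $K$, with the same pattern. Let $f: H \to G$ and $g: K[U] \to G$ be homomorphisms with $f(W_q) = g(U_q)$ for all $q \in L$. Then $f$ extends to a homomorphism $H[W] \to G$ which sends $W_J$ to $g(U_J)$ for every interval $J \subseteq L$.
\end{lemma}

\begin{proof}
An initial interval $D \subseteq \overline{W}$ spells $W_JA$, where $J$ indexes the blocks included in $D$, and $A$ is empty or a proper prefix of the next block. Put $h(D) = g(U_J)f(A)$. Any interval $I \subseteq \overline{W}$ is a difference $D' \setminus D$ of initial intervals $D \subseteq D'$, and we give it the value
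$$v(I) = h(D)^{-1}h(D').$$
Clearly $v(I \cup I') = v(I)v(I')$ when $I'$ immediately follows $I$. If $I$ is the union of the blocks indexed by $J$, then $v(I) = g(U_J)$. If $I$ lies within one block $W_q$, then $v(I) = f(W \res I)$; here we use $f(W_q) = g(U_q)$ when $I$ reaches the end of the block. By \eqref{finite} it follows that $v(I) = f(W \res I)$ whenever $W \res I \in H$.

We claim that for intervals $I, I' \subseteq \overline{W}$ and $\ep = \pm 1$,
\begin{equation}\label{welldefined}
W \res I \equiv (W \res I')^{\ep} \quad \text{implies} \quad v(I) = v(I')^{\ep}.
\end{equation}
If these words lie in $H$, this holds because $f$ is a homomorphism. So assume that $I$ and $I'$ each meet infinitely many blocks.

\smallskip
\noindent\textbf{Case $L = \omega$.} Both intervals are terminal. By \eqref{finite}, every proper prefix of $W \res I$ lies in $H$, whereas no nonempty prefix of $(W \res I')^{-1}$ does. Hence $\ep = 1$, and $I = I'$ by Lemma \ref{counting}.

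\smallskip
\noindent\textbf{Case $L = \Q$.} Call the nonempty intersections of $I$ with the blocks the \emph{pieces} of $I$. Write $W \res I \equiv AW_JB$, where $A$ is spelled by the first piece and $B$ by the last, each being empty if there is no such piece. Then $v(I) = f(A)g(U_J)f(B)$. Write $W \res I' \equiv A'W_{J'}B'$ in the same way.

By \eqref{finite}, the pieces of $I$ are its maximal subintervals spelling elements of $H$, and likewise for $I'$. So the bijection $I \to I'$ which witnesses $W \res I \equiv (W \res I')^{\ep}$ takes pieces to pieces. It follows that $(A, B)$ is $(A', B')$ if $\ep = 1$ and is $((B')^{-1}, (A')^{-1})$ if $\ep = -1$. We also obtain a bijection $\theta: J \to J'$, increasing if $\ep = 1$ and decreasing if $\ep = -1$, with $W_q \equiv W_{\theta(q)}^{\ep}$. As the patterns agree, $U_q \equiv U_{\theta(q)}^{\ep}$ for all $q \in J$. Hence $U_J \equiv U_{J'}^{\ep}$, and $v(I) = v(I')^{\ep}$.

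\smallskip
This proves \eqref{welldefined}. The rule $(W \res I)^{\ep} \mapsto v(I)^{\ep}$ therefore extends $f$ to a function on the fine set consisting of $H$ and the subwords of $W^{\pm 1}$. This function respects inverses and concatenations, so Lemma \ref{glue} (2) finishes the proof.
\end{proof}

\section{Finding a word with the same pattern}\label{matching}

\begin{lemma}\label{match}
Let $P$ be $P_0$ or $P_1$, and let $K$ be small over $P$. Let $W \equiv \prod_{q \in L} W_q$ be basic over a fine subgroup $H$, and let $f: H \to K \quo P$ be a homomorphism. Then there is a word $U \equiv \prod_{q \in L} U_q$, basic over $K$ and with the same pattern as $W$, such that $[U_q] = f(W_q)$ for all $q$.
\end{lemma}

\begin{proof}
List the blocks of $W$, up to inversion and without repetition, as $X_0, X_1, \ldots$. Since $\Red$ is torsion-free, there are unique $n(q) \in \omega$ and $\ep(q) = \pm 1$ with $W_q \equiv X_{n(q)}^{\ep(q)}$. The function $q \mapsto n(q)$ is finite-to-one because $W$ is a word. In particular the list is infinite.

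Choose $Y_n \in K$ with $[Y_n] = f(X_n)$ and with all subscripts greater than $n$. To do so, take any representative, cut out its finitely many letters of subscript at most $n$, and multiply the remaining subwords in $K$. For a real parameter $t \in [0, 1]$ define
$$T_n \equiv a_n^{1 + \lfloor tn \rfloor}\, b_n\, Y_n\, a_n^{1 + n - \lfloor tn \rfloor}, \qquad U_q \equiv T_{n(q)}^{\ep(q)}, \qquad U \equiv \prod_{q \in L} U_q.$$
No subscript in $T_n$ is less than $n$, so $U$ is a word. The word $T_n^{\ep}$ begins and ends with $a_n^{\ep}$, and so determines $n$ and $\ep$. Thus $U$ has the same pattern as $W$. Since $T_n$ is not pure,
\begin{equation}\label{notinP}
\text{no } T_n^{\pm 1} \text{ is a subword of an element of } P.
\end{equation}
This is the only place where we use more about $P$ than that it is fine.

\begin{claim}\label{isreduced}
For every $t$, the word $U$ is reduced.
\end{claim}

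\begin{proof}
We first show that $U_J$ is nontrivial for every nonempty interval $J \subseteq L$. Let $w_m$ be the finite word in variables $x_0, \ldots, x_m$ obtained by concatenating the $x_{n(q)}^{\ep(q)}$ for those $q \in J$ with $n(q) \leq m$. As $W$ is reduced, $p_k(W_J) \neq 1$ for some $k$. Take $m$ so large that for $n > m$ all subscripts in $X_n$ exceed $k$. Then
$$p_k(W_J) = w_m(p_k(X_0), \ldots, p_k(X_m)), \qquad p_m(U_J) = w_m(p_m(T_0), \ldots, p_m(T_m)).$$
By the first equation $w_m$ is not freely trivial. Now $p_m(T_0), \ldots, p_m(T_m)$ is part of a basis of $F_m$. Indeed, replace $b_n$ by $p_m(T_n)$ for $n = 0, \ldots, m$ in turn; each step multiplies one basis element on the left and right by words in the others. So the second equation gives $p_m(U_J) \neq 1$.

Suppose now that some nonempty interval of $\overline{U}$ spells a trivial word $V$. Let $n$ be the least value of $n(q)$ among the blocks that $V$ meets. In $T_n$ the letters of subscript $n$ all have positive exponent, so a trivial subword of $T_n$ lies in the reduced word $Y_n$ and is empty. Therefore $V$ meets at least two blocks, and it contains the first or last letter of every block that it meets. In particular we can write
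$$V \equiv V_0\, a_n^{e_1}\, V_1 \cdots a_n^{e_\ell}\, V_\ell \qquad (\ell \geq 1,\ e_i = \pm 1),$$
with no $a_n^{\pm 1}$ in any $V_i$. Choose $m \geq n$ such that $p_m(V_i) \neq 1$ for each nontrivial $V_i$. Since $p_m(V) = 1$, free reduction in $F_m$ gives $0 < i < \ell$ with $V_i$ trivial and $e_{i+1} = -e_i$.

By the minimality of $n$, the two letters on either side of $V_i$ lie in blocks of the form $T_n^{\pm 1}$. Their exponents are opposite, so these blocks are $U_q$ and $U_r \equiv U_q^{-1}$ for some $q < r$. As no $a_n^{\pm 1}$ lies between the two letters, they are the last letter of $U_q$ and the first letter of $U_r$. Thus $U_{[q, r]} \equiv U_qV_iU_q^{-1}$ is trivial, contrary to the first paragraph.
\end{proof}

In particular each $T_n$ is reduced and lies in $K$, with $[T_n] = [Y_n] = f(X_n)$. Hence $[U_q] = f(W_q)$. It remains to choose the parameter, which we now display in the notation.

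\begin{claim}\label{isnew}
For some $t$, we have $U_J(t) \notin K$ for every infinite interval $J \subseteq L$.
\end{claim}

\begin{proof}
Let $K$ be generated by $P$ and the subwords of the elements of $\mathcal{Z}$, where $\mathcal{Z} \subseteq \Red$ is closed under inverses and $|\mathcal{Z}| < \cont$. Let $\mathcal{I}$ consist of the intervals $[q, \infty)$ if $L = \omega$, and of the intervals $[q, r]$ with rational $q < r$ if $L = \Q$. This family is countable, and every infinite interval of $L$ includes one of its members.

Suppose $U_J(t) \in K$ with $J$ infinite. By Lemma \ref{glue} (1), this word is a finite concatenation of elements of $P$ and subwords of elements of $\mathcal{Z}$. One of the factors meets infinitely many blocks, and so includes $U_I(t)$ for some $I \in \mathcal{I}$. By \eqref{notinP} that factor is not in $P$. As $U_I(t)$ has a first letter, there are $Z \in \mathcal{Z}$ and $i \in \overline{Z}$ such that
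$$U_I(t) \text{ is a prefix of } Z \res \{j \in \overline{Z} \mid j \geq i\}.$$
There are fewer than $\cont$ triples $(I, Z, i)$, so it suffices to show that each triple arises from at most one parameter.

Suppose that $s$ and $t$ give the same triple, and let $q \in I$. Each letter occurs equally often in $T_n(s)$ and $T_n(t)$. By Lemma \ref{counting}, the blocks of $U_I(s)$ with index less than $q$ therefore fill the same interval of $\overline{Z}$ as those of $U_I(t)$. The same is true of the blocks with index at most $q$. Hence $U_q(s) \equiv U_q(t)$. Thus $\lfloor sn \rfloor = \lfloor tn \rfloor$ for the infinitely many values $n = n(q)$ with $q \in I$, which forces $s = t$.
\end{proof}

For such a $t$ the word $U$ is basic over $K$, and the lemma is proved.
\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{general}}\label{conclusion}

\begin{lemma}\label{step}
Let $(H, K, \phi)$ be a partial isomorphism. If $K$ is small over $P_1$ and $W$ is basic over $H$, then there is an extension of the form $(H[W], K[U], \phi')$. The same holds with the roles of $(H, P_0)$ and $(K, P_1)$ exchanged.
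\end{lemma}

\begin{proof}
Lemma \ref{match} gives $U$, basic over $K$ and with the same pattern as $W$, such that $[U_q] = \phi[W_q]$ for all $q$. Apply Lemma \ref{extend} with $g: K[U] \to K[U] \quo P_1$ the quotient map and $f$ the composition
$$H \longrightarrow H \quo P_0 \overset{\phi}{\longrightarrow} K \quo P_1 \longrightarrow K[U] \quo P_1.$$
The extension of $f$ kills $P_0$, because $f$ does. So it induces a homomorphism $\phi': H[W] \quo P_0 \to K[U] \quo P_1$ which is compatible with $\phi$ and sends each $[W_J]$ to $[U_J]$. Applying Lemma \ref{extend} with $W$ and $U$ interchanged gives a homomorphism in the other direction, which is compatible with $\phi^{-1}$ and sends each $[U_J]$ to $[W_J]$. The two are mutually inverse on generators, so $\phi'$ is an isomorphism. The argument is symmetric in the two sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
List $\Red \times \{0, 1\}$ as $(V_\alpha, e_\alpha)_{\alpha < \cont}$ so that each pair appears $\cont$ times, and hence at arbitrarily late stages. We build a chain of partial isomorphisms $(H_\alpha, K_\alpha, \phi_\alpha)_{\alpha \leq \cont}$. Begin with $H_0 = \langle P_0\rangle$ and $K_0 = \langle P_1\rangle$, for which both quotients are trivial. At limit stages use Lemma \ref{chains}. To pass from $\alpha$ to $\alpha + 1$, use Lemma \ref{step} to adjoin $V_\alpha$ to $H_\alpha$ if $e_\alpha = 0$ and $V_\alpha$ is basic over $H_\alpha$, or to $K_\alpha$ if $e_\alpha = 1$ and $V_\alpha$ is basic over $K_\alpha$. Otherwise change nothing. Each step adjoins the subwords of at most one word to each side. So for $\alpha < \cont$ the groups $H_\alpha$ and $K_\alpha$ are small over $P_0$ and $P_1$ respectively, as Lemma \ref{step} requires.

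Suppose that $H_{\cont} \neq \Red$. By Lemma \ref{exists} some word $W$ is basic over $H_{\cont}$, and in particular $W \notin H_{\cont}$. Since $\cont$ has uncountable cofinality (K\"onig's theorem), the countably many blocks of $W$ lie in a single $H_\alpha$ with $\alpha < \cont$. Then $W$ is basic over $H_\beta$ for all $\beta \geq \alpha$. Taking such a $\beta$ with $(V_\beta, e_\beta) = (W, 0)$ gives $W \in H_{\beta + 1}$, a contradiction. Thus $H_{\cont} = \Red$, and likewise $K_{\cont} = \Red$. Now $\phi_{\cont}$ is an isomorphism from $\Red/\langle\langle P_0\rangle\rangle$ to $\Red/\langle\langle P_1\rangle\rangle$, and Lemma \ref{presentations} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We repeat the argument with $N$ in place of $P_1$. Only \eqref{notinP} needs attention, and we can arrange it for $P = N$ whenever $K \neq N$. Given $n$, cut the letters of subscript at most $n + 1$ out of a word in $K \setminus N$. One of the finitely many remaining subwords, say $C$, is not in $N$. Choose $Y_n$ with all subscripts greater than $n + 1$, and then replace it by $Y_n\, b_{n+1}\, C\, b_{n+1}\, C^{-1}$. This word is reduced, since a trivial subword can contain neither occurrence of $b_{n+1}$. It has the same image in $K \quo N$ as $Y_n$, and its subword $C$ ensures \eqref{notinP}. So Lemma \ref{match} holds for $P = N$ provided $K \neq N$. To meet this proviso, start from $(\langle P_0\rangle, N)$ with its trivial isomorphism and adjoin to $N$ one word which is basic over it (Lemma \ref{exists}). This application of Lemma \ref{step} uses Lemma \ref{match} only for $P = P_0$. With the result as stage $0$, the induction proceeds unchanged and gives $\Red/\langle\langle P_0\rangle\rangle \simeq \Red/\langle\langle N\rangle\rangle$.
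\end{proof}

\end{document}
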